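\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Triangulated spheres as dual complexes of Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the icosahedron is not the dual complex of a simple normal
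crossing anticanonical divisor on any smooth projective variety. In the
opposite direction, we construct such a divisor on a rational fourfold whose
dual complex is a non-polytopal sphere. We also prove that only an
exponentially small proportion of triangulations of the two-dimensional sphere
come from Kulikov degenerations of K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The dual complex of a normal crossing divisor records how its components meet.
In Mirror Symmetry it appears for two kinds of divisors: anticanonical
boundaries, such as fibers over infinity of compactified Landau--Ginzburg
models~\cite{KKP17}, and central fibers of degenerations of Calabi--Yau
varieties. The topology of these complexes is strongly restricted. By the work
of Kulikov and of Persson and Pinkham~\cite{Ku77,PP81}, a maximal degeneration
of K3 surfaces gives a two-dimensional sphere. Koll\'ar and Xu~\cite{KX16}
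asked whether the dual complex of a log Calabi--Yau pair is always a finite
quotient of a sphere, and proved this in low dimensions.

The dual complex is not only a space but also a triangulation, and it is the
triangulation that we study. The basic example is the boundary of a smooth
projective toric variety, whose dual complex is \emph{polytopal}, that is,
isomorphic to the boundary of a convex simplicial polytope. Conversely, every
polytopal sphere comes from a projective toric orbifold. Smoothness imposes a
further condition: Delaunay~\cite{De05} proved that the moment polytope of a
smooth projective toric threefold has a triangular or a quadrangular facet, see
also~\cite{Ay16}. Non-toric pairs are much more flexible. Their components need
not be toric, their double curves can have arbitrarily negative normal bundles,
and their dimension is not bounded by that of the dual complex. For K3
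surfaces, every triangulation of the sphere with valencies at most six occurs,
see Laza~\cite{La08}.

This leads to two questions. Does every triangulated sphere occur as a dual
complex? Are the spheres that occur polytopal, as they are in the toric case?
We show that both answers are negative.

\begin{theorem}[Theorem~\ref{theorem:valency} and
Corollary~\ref{corollary:suspension}]
Let $D$ be a simple normal crossing anticanonical divisor on a smooth
projective variety of any dimension. If the dual complex of $D$ is a
triangulated two-dimensional sphere, then it has a vertex of valency at most
four. For every $m\geq 2$ there is a polytopal $m$-sphere which is not the dual
complex of such a divisor.
\end{theorem}

For threefolds we prove this for all divisorial log terminal pairs. The proof
runs a minimal model program and shows that, if all valencies are at least
five, no step of it can change the dual complex. Thus the program can never
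reach a Mori fiber space. Higher dimensions are reduced to threefolds by means
of the maximal rationally connected fibration.

\begin{theorem}[Theorem~\ref{theorem:knot}]
For every $n\geq 4$ there is a smooth projective rational variety of dimension
$n$ with a simple normal crossing anticanonical divisor whose dual complex is a
triangulated $(n-1)$-sphere that does not underlie any complete simplicial fan.
In particular, this sphere is not polytopal.
\end{theorem}

The bound $n\geq 4$ is optimal by Steinitz's theorem. Our fourfold
compactifies a generalized Kummer variety of $(\CC^*)^2$. The topological type
of dual complexes of such varieties was found by Mauri, Mazzon, and
Stevenson~\cite{MMS22}. What we need in addition is a smooth model whose dual
complex contains a trefoil made of four edges. Short knots are a classical
obstruction in the combinatorics of spheres, see~\cite{Li91,HZ00}.

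\begin{theorem}[Theorem~\ref{theorem:Kulikov}]
Among the triangulations of the two-dimensional sphere with $n$ vertices, the
proportion of dual complexes of Kulikov degenerations tends to zero
exponentially in $n$.
\end{theorem}

We do not obtain a complete description of the triangulations that occur. This
is left as Problem~\ref{problem:description}.

\medskip

Section~\ref{section:preliminaries} collects the known results that we use.
Section~\ref{section:valency} treats threefolds and then pairs of arbitrary
dimension. The knotted example is constructed in Section~\ref{section:knot}.
Section~\ref{section:Kulikov} deals with K3 surfaces and ends with some
questions.

\medskip

{\bf Notation and conventions.}
We work over $\CC$. We write snc for ``simple normal crossing'' and use the
terminology of~\cite{KM98,Ko13} for singularities of pairs. In particular, a
log canonical pair is dlt if it is snc at the generic point of each of its log
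canonical centers. A \emph{triangulated sphere} is a simplicial complex
homeomorphic to a sphere. The \emph{valency} of a vertex is the number of edges
containing it.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Dual complexes}

\begin{definition}
A \emph{log Calabi--Yau pair} is a projective dlt pair $(X,\Delta)$ with
$K_X+\Delta\sim_\QQ 0$. Put $D=\lfloor\Delta\rfloor$. The \emph{strata} of the
pair are the irreducible components of intersections of components of $D$. The
\emph{dual complex} $\cD(D)$ has one $k$-simplex for each stratum of
codimension $k+1$, and the simplices are glued according to inclusions of
strata.
\end{definition}

The dual complex is a regular cell complex, but need not be simplicial. The
following facts are standard.

\begin{itemize}
\item[Fact 1.] The strata are exactly the log canonical centers, and they are
normal. By adjunction each stratum carries the structure of a log Calabi--Yau
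pair, whose own strata are the smaller strata contained in
it~\cite[Theorems 4.16 and 4.19]{Ko13}. A small $\QQ$-factorialization of a dlt
pair is dlt and has the same dual complex~\cite[Corollary 1.37]{Ko13}.

\item[Fact 2.] Let $X$ be smooth and let $D\in|-K_X|$ be snc. The reduced
preimage of $D$ under the blow up of a stratum is again snc and anticanonical.
Its dual complex is obtained by the stellar subdivision of the corresponding
cell, see~\cite{dFKX17}.

\item[Fact 3.] For an snc divisor $D$ on a smooth projective variety there are
injections $H^i(\cD(D),\CC)\hookrightarrow H^i(D,\cO_D)$,
see~\cite[Lemma 3.63]{Ko13}.
\end{itemize}

\subsection{Birational geometry}

\begin{itemize}
\item[Fact 4.] Let $(X,B)$ be a projective $\QQ$-factorial klt pair such that
$K_X+B$ is not pseudo-effective. Then some $(K_X+B)$-minimal model program ends
with a Mori fiber space~\cite[Corollary 1.3.3]{BCHM10}.

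\item[Fact 5.] Let $(X,B)$ be klt, let $\varphi\colon X\to Z$ be projective and
birational, and let $N$ be a $\QQ$-Cartier Weil divisor with
$N\sim_\QQ K_X+B$. Then $R^1\varphi_*\cO_X(N)=0$. This is a case of
Kawamata--Viehweg vanishing~\cite[Theorem 1-2-5 and Remark 1-2-6]{KMM87}.

\item[Fact 6.] A smooth projective variety $X$ has a maximal rationally
connected fibration $X\dashrightarrow B$. It restricts to a proper morphism
from a dense open subset of $X$ onto an open subset of $B$, with rationally
connected general fiber~\cite[IV.5]{Ko96}. Every smooth projective model of $B$
has pseudo-effective canonical class~\cite{GHS03,BDPP13}.

\item[Fact 7.] Let $g\colon X\to B$ be a surjective morphism of smooth
projective varieties and let $D$ be a reduced snc divisor on $X$. Then
$g_*\cO_X(K_{X/B}+D)$ is weakly positive, see~\cite[Theorem 4.13]{Ca04}
and~\cite[Theorem 1.1]{Fu17}. In particular, if this sheaf has rank one, then
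its double dual is a pseudo-effective line bundle.
\end{itemize}

\subsection{Kulikov degenerations}

By a \emph{Kulikov degeneration} we mean one of type III. This is a proper
holomorphic map from a smooth threefold with trivial canonical bundle to a
disc, whose general fiber is a K3 surface and whose central fiber $\bigcup V_i$
is a reduced snc divisor with algebraic components and at least one triple
point. We do not require the map to be projective. We only consider
degenerations whose dual complex is simplicial, and we put
$C_{ij}=V_i\cap V_j$.

\begin{itemize}
\item[Fact 8.] The dual complex is a two-dimensional sphere. Each $V_i$ is a
rational surface on which the curves $C_{ij}$ form an anticanonical cycle, and
$(C_{ij}^2)_{V_i}+(C_{ij}^2)_{V_j}=-2$, see~\cite{FS86}.

\item[Fact 9.] The integer $Q_i=12-\sum_j\bigl(3+(C_{ij}^2)_{V_i}\bigr)$ is
non-negative. It vanishes if and only if $V_i$ is a toric surface and the cycle
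is its toric boundary, see~\cite[\S\S1--2]{Fr15}.
\end{itemize}

\section{Vertices of small valency}
\label{section:valency}

We begin with threefolds. We call their strata of dimensions one and zero
\emph{double curves} and \emph{triple points}. Say that a three-dimensional log
Calabi--Yau pair is \emph{closed} if $D\neq 0$, every component of $D$ contains
a double curve, and every double curve contains exactly two triple points. The
double curves on a component of a closed pair form one or several disjoint
cycles, which we call \emph{boundary cycles}. If $\cD(D)$ is a triangulated
sphere, then the pair is closed, and the lengths of its boundary cycles are the
valencies of the vertices.

\begin{lemma}
\label{lemma:surfaces}
Let $(X,\Delta)$ be a closed $\QQ$-factorial pair. Let $S$ be a component of
$D$ and let $C_S$ be the sum of the double curves on $S$.
\begin{itemize}
\item[(i)] The surface $S$ is smooth along $C_S$.
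\item[(ii)] For a double curve $C\subset S\cap S'$, where $S'$ is another
component of $D$, one has
$$
S'\cdot C=(C^2)_S\in\ZZ,\qquad D\cdot C=(C^2)_S+(C^2)_{S'}+2.
$$
\item[(iii)] Let $\gamma\not\subset C_S$ be an irreducible curve contracted by
a generically finite morphism from $S$ to a projective variety. Then $\gamma$
contains no triple point.
\end{itemize}
\end{lemma}

\begin{proof}
Write $(K_X+\Delta)|_S=K_S+\Theta$. By Fact~1 the pair $(S,\Theta)$ is dlt and
$\lfloor\Theta\rfloor=C_S$. Let $C\subset S$ be a double curve with triple
points $P$ and $Q$. We have $(K_S+\Theta)|_C=K_C+\Theta_C$, where
$\Theta_C\geq P+Q$. This divisor has degree zero, so $C\cong\PP^1$ and
$\Theta_C=P+Q$.

At $P$ and $Q$ the pair is snc. At any other point of $C$ the surface has a
cyclic quotient singularity of some order $r\geq1$. The coefficient of this
point in $\Theta_C$ is at least $1-1/r$, and the inequality is strict if the
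point lies on $\Theta-C$. As the coefficient is zero, $S$ is smooth along
$C_S$, and $\Theta-C_S$ is disjoint from $C_S$. This proves~(i).

The pair $(X,\Delta)$ is snc at the generic points of the double curves.
Therefore $S'|_S$ is the reduced sum of the double curves in $S\cap S'$. These
curves are pairwise disjoint, because they could only meet at a triple point,
where $S\cap S'$ is smooth. Hence $S'\cdot C=(C^2)_S$, and in the same way
$S\cdot C=(C^2)_{S'}$. The remaining components of $D$ meet $C$ transversally
at $P$ and $Q$ and nowhere else. This proves~(ii).

For~(iii) we may assume that $\gamma$ meets $C_S$. The minimal resolution
$\widetilde S\to S$ is an isomorphism near $C_S$, and
$K_{\widetilde S}+C_S+B\equiv0$ for an effective $\QQ$-divisor $B$ disjoint
from $C_S$. The strict transform $\widetilde\gamma$ is not a component of $B$,
and $\widetilde\gamma^2<0$ by the Hodge index theorem. By adjunction,
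$$
C_S\cdot\widetilde\gamma\leq-K_{\widetilde S}\cdot\widetilde\gamma
\leq\widetilde\gamma^2+2\leq1.
$$
So $\gamma$ does not pass through a node of $C_S$.
\end{proof}

\begin{lemma}
\label{lemma:step}
Let $(X,\Delta)$ be a closed $\QQ$-factorial pair all of whose boundary cycles
have length at least five. Let $\varphi\colon X\to Z$ be the contraction of an
extremal ray $R$ with $D\cdot R>0$. Then $\varphi$ is birational, and it is an
isomorphism near every triple point.
\end{lemma}

\begin{proof}
\emph{Step 1. Every component $S$ of $D$ has two-dimensional image.}
Let $C_1,\ldots,C_k$ be a boundary cycle on $S$, indexed cyclically, and let
$S_j\neq S$ be the component of $D$ containing $C_j$. By
Lemma~\ref{lemma:surfaces} we have $S_j\cdot C_j=(C_j^2)_S$. Also
$S_j\cdot C_{j+1}>0$. Since all curves contracted by $\varphi$ are numerically
proportional, we conclude that
\begin{equation}
\label{equation:adjacent}
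\text{if both $C_j$ and $C_{j+1}$ are contracted, then $(C_j^2)_S>0$.}
\end{equation}

If $\varphi(S)$ is a point, then the disjoint curves $C_1$ and $C_3$ both have
positive square. This contradicts the Hodge index theorem.

Suppose that $\varphi(S)$ is a curve, and let $F$ be a general fiber of the
Stein factorization of $\varphi|_S$. Then $C_S\cdot F\leq-K_S\cdot F\leq2$, so
at most two of the curves $C_j$ are not contracted. As $k\geq5$, two adjacent
curves $C_j$ and $C_{j+1}$ are contracted. They lie in one fiber, so
$(C_j^2)_S<0$ by Zariski's lemma. This contradicts~\eqref{equation:adjacent}.

\emph{Step 2. The morphism $\varphi$ is birational.}
Otherwise, by Step~1, the variety $Z$ is a surface and every component of $D$
meets a general fiber $F$ of $\varphi$. There are at least three components,
since there is a triple point. But $D\cdot F\leq-K_X\cdot F\leq2$.

\emph{Step 3. Every triple point is isolated in its fiber of $\varphi|_D$.}
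Suppose that a double curve $C\subset S\cap S'$ is contracted. By Step~1 the
integers $(C^2)_S$ and $(C^2)_{S'}$ are negative.
Lemma~\ref{lemma:surfaces}(ii) then gives $D\cdot C\leq0$, which contradicts
$D\cdot R>0$. So no double curve is contracted. Any other contracted curve in
$D$ misses the triple points by Step~1 and Lemma~\ref{lemma:surfaces}(iii).

\emph{Step 4. Conclusion.}
The pair $(X,\Delta-D)$ is klt and $-D\sim_\QQ K_X+\Delta-D$. By Fact~5 we have
$R^1\varphi_*\cO_X(-D)=0$, so the map $\cO_Z\to\varphi_*\cO_D$ is surjective.
Thus the second arrow in the Stein factorization
$$
D\to\operatorname{Spec}_Z\varphi_*\cO_D\to Z
$$
is a closed embedding. Let $P$ be a triple point. By Step~3 and Zariski's main
theorem, the first arrow is an open embedding near $P$. Hence the differential
of $\varphi$ is injective on the Zariski tangent space $T_PD$.

The threefold $X$ is smooth at $P$ and the divisor $D$ is singular there, so
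$T_PD=T_PX$. It follows that $P$ is isolated in its fiber of $\varphi$. Since
$Z$ is normal, $\varphi$ is an isomorphism near $P$.
\end{proof}

\begin{proposition}
\label{proposition:threefolds}
Every closed three-dimensional log Calabi--Yau pair has a boundary cycle of
length at most four.
\end{proposition}

\begin{proof}
Suppose that $(X,\Delta)$ is a counterexample. By Fact~1 we may assume that $X$
is $\QQ$-factorial. The divisor $K_X+\Delta-D\sim_\QQ-D$ is not
pseudo-effective. By Fact~4 there is a minimal model program for
$(X,\Delta-D)$ that ends with a Mori fiber space.

By Lemma~\ref{lemma:step} its first step is a divisorial contraction or a flip
$X\dashrightarrow X'$, and this map is an open embedding on an open subset
$U\subset X$ that contains all triple points. Every stratum contains a triple
point, so $U$ contains the generic points of all strata.

Let $\Delta'$ be the pushforward of $\Delta$. Since $K_X+\Delta\sim_\QQ0$, the
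pairs $(X,\Delta)$ and $(X',\Delta')$ have the same discrepancies. Therefore
the log canonical centers of $(X',\Delta')$ are exactly the closures of the
images of the sets $V\cap U$, where $V$ is a stratum of $(X,\Delta)$. This
shows that $(X',\Delta')$ is dlt and has the same dual complex. So it is again
a $\QQ$-factorial counterexample.

By induction, Lemma~\ref{lemma:step} applies to every contraction in the
program. All of them are then birational, which is false for the last one.
\end{proof}

To pass to higher dimensions we need the following consequence of weak
positivity. Arguments of this kind are well known, cf.~\cite{Zh05}.

\begin{lemma}
\label{lemma:horizontal}
Let $X$ be a smooth projective variety and let $D\in|-K_X|$ be snc. Then every
stratum meets a general fiber of the maximal rationally connected fibration of
$X$.
\end{lemma}

\begin{proof}
The fibration of a blow up of $X$ is the composition of the blow up with the
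fibration of $X$. So by Fact~2 it is enough to consider components of $D$.
Write $D=D^h+D^v$, where $D^h$ is the sum of the components that meet a general
fiber $F$. Then $K_F+D^h|_F\sim0$.

By flattening and resolution~\cite[Lemma 7.3]{Vi83}, the fibration has a model
$g\colon X'\to B$ with the following properties. The varieties $X'$ and $B$ are
smooth and projective, there is a birational morphism $\mu\colon X'\to X$ which
is an isomorphism near $F$, the strict transform $D'$ of $D^h$ is snc, and
every divisor whose image in $B$ has codimension at least two is
$\mu$-exceptional.

The sheaf $g_*\cO_{X'}(K_{X'/B}+D')$ has rank one. Its double dual $\cO_B(L)$
is pseudo-effective by Fact~7, and the two sheaves agree outside a subset of
codimension two. Hence
$$
K_{X'}+D'\sim g^*(K_B+L)+E^+-E^-,
$$
where $E^+$ is effective and $E^-$ is $\mu$-exceptional. Applying $\mu_*$ and
using Fact~6, we see that $K_X+D^h\sim-D^v$ is pseudo-effective. Thus $D^v=0$.
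\end{proof}

\begin{theorem}
\label{theorem:valency}
Let $X$ be a smooth projective variety and let $D\in|-K_X|$ be an snc divisor.
If $\cD(D)$ is a triangulated two-dimensional sphere, then it has a vertex of
valency at most four.
\end{theorem}

\begin{proof}
Let $X^0\to B^0$ be a proper morphism representing the maximal rationally
connected fibration. By Lemma~\ref{lemma:horizontal}, after shrinking $B^0$ we
may assume that $B^0$ is smooth, and that $X^0$ and its intersections with all
strata are smooth and surjective over $B^0$. Let $F$ be a general fiber. Then
$D_F=D|_F$ is an snc anticanonical divisor on $F$.

The group $\pi_1(B^0)$ acts on $\cD(D_F)$ through a finite group. For each
stratum $V$ of $D$ it permutes the components of $V\cap F$ transitively,
because $V$ is irreducible. So the invariant rational cochains of $\cD(D_F)$
are the cochains of $\cD(D)$, and therefore $H^2(\cD(D_F),\QQ)\neq0$. By Fact~3
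we get $H^2(D_F,\cO_{D_F})\neq0$.

Since $F$ is rationally connected, $H^i(F,\cO_F)=0$ for $i>0$. The exact
sequence $0\to\cO_F(K_F)\to\cO_F\to\cO_{D_F}\to0$ and Serre duality give
$$
H^2(D_F,\cO_{D_F})\cong H^3(F,\cO_F(K_F))\cong H^{\dim F-3}(F,\cO_F)^\vee.
$$
Hence $\dim F=3$.

Let $V$ be the stratum corresponding to an edge of $\cD(D)$, and let
$V_1,V_2\subset V$ correspond to the two triangles containing this edge. By
transitivity of the monodromy, every component $C$ of the curve $V\cap F$ meets
both $V_1$ and $V_2$. By adjunction $C$ contains at most two triple points of
$D_F$. So it contains exactly two, one on $V_1$ and one on $V_2$.

It follows that the pair $(F,D_F)$ is closed, and that the link of each vertex
of $\cD(D_F)$ is a covering of the link of its image in $\cD(D)$. Thus the
length of each boundary cycle of $(F,D_F)$ is a multiple of the valency of some
vertex of $\cD(D)$. It remains to apply
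Proposition~\ref{proposition:threefolds}.
\end{proof}

\begin{corollary}
\label{corollary:suspension}
For $m\geq2$ let $I_m$ be the $(m-2)$-fold suspension of the boundary of the
icosahedron. This polytopal $m$-sphere is not the dual complex of an snc
anticanonical divisor on any smooth projective variety. Nor is it the dual
complex of any log Calabi--Yau pair of dimension $m+1$.
\end{corollary}

\begin{proof}
The sphere $I_m$ bounds an iterated bipyramid over the icosahedron. All
vertices of $I_2$ have valency five, and for $m>2$ the sphere $I_2$ is the link
of an $(m-3)$-simplex of $I_m$. Apply Theorem~\ref{theorem:valency} or
Proposition~\ref{proposition:threefolds} to the pair itself if $m=2$, and to
the corresponding stratum if $m>2$.
\end{proof}

\begin{remark}
Projectivity is essential here. By Suyama~\cite{Su15}, every triangulated
two-dimensional sphere with at most $18$ vertices, the icosahedron among them,
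underlies the fan of a smooth complete toric threefold.
\end{remark}

\section{A knotted dual complex}
\label{section:knot}

Let the symmetric group $W=S_3$ act on the lattice
$$
A=\{(a_1,a_2,a_3)\in\ZZ^3\mid a_1+a_2+a_3=0\}.
$$
The chamber $a_1\geq a_2\geq a_3$ is a fundamental domain. It is generated by
$(1,1,-2)$ and $(2,-1,-1)$, and the ray through $(1,0,-1)$ divides it into two
unimodular cones. Their $W$-translates form the fan of a smooth projective
toric surface $S$.

Put $P=S\times S$, with the diagonal action of $W$. Its fan lies in $L_\RR$,
where $L=A\oplus A$, and its open torus is
$$
T=\{(g_1,g_2,g_3)\in G^3\mid g_1g_2g_3=1\},\qquad G=(\CC^*)^2.
$$
The rays of any cone of this fan lie in different $W$-orbits. Consequently
distinct boundary components of $P$ in one $W$-orbit are disjoint, and the
stabilizer of a cone fixes it pointwise. The stabilizer of a non-zero cone is
thus trivial or generated by a transposition.

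\begin{proposition}
\label{proposition:resolution}
There is a smooth projective rational fourfold $Y_0$ with an snc divisor
$D_0\in|-K_{Y_0}|$ such that $\cD(D_0)$ is the quotient by $W$ of the dual
complex of the toric boundary of $P$.
\end{proposition}

\begin{proof}
We construct $Y_0$ as a resolution of $P/W$. A cycle of order three in $W$ has
fixed points only in $T$. These are the nine points $(g,g,g)$ with $g^3=1$. Let
$P^\circ$ be their complement. The fixed loci of the three transpositions in
$P^\circ$ are smooth and pairwise disjoint. Let $\widetilde P^\circ$ be the
blow up of their union. Put $Y^\circ=\widetilde P^\circ/W$, and let
$D_0\subset Y^\circ$ be the image of the strict transform of the toric
boundary.

Let $\Omega$ be the translation invariant volume form on $T$. It has simple
poles along the toric boundary. It is $W$-invariant, since every element of $W$
has determinant $1$ on $A\oplus A$.

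Consider a point of $P^\circ$ fixed by a transposition $\tau$. Let it lie in
the torus orbit corresponding to a $k$-dimensional cone $\sigma$. Then $\tau$
preserves each of the $k$ boundary components through the point. It acts on the
tangent space to the orbit as on $L_\CC/\langle\sigma\rangle$, where the
eigenvalue $-1$ has multiplicity two. So there are local coordinates
$u_1,\ldots,u_k,v_1,\ldots,v_{4-k}$ such that the boundary is
$\{u_1\cdots u_k=0\}$, and $\tau$ changes the signs of
$$
v_1,\ v_2,\ u_1,\ldots,u_r
$$
for some $0\leq r\leq k$ and fixes the other coordinates. The center of the
blow up is the common zero set of these $r+2$ functions.

In a standard chart of the blow up, one of these functions, say $e$, defines
the exceptional divisor. The other coordinates of the chart are
$\tau$-invariant. Hence the quotient is smooth, with coordinates obtained by
replacing $e$ with $e^2$. The divisor $D_0$ is a union of coordinate
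hyperplanes different from $\{e^2=0\}$. The form $\Omega$ vanishes along
$\{e=0\}$ to order $(r+1)-r=1$, so on the quotient it has neither a zero nor a
pole along $\{e^2=0\}$. Thus $Y^\circ$ is smooth and the divisor of $\Omega$ on
it is $-D_0$.

The components of $D_0$ are smooth, because boundary components in one
$W$-orbit are disjoint. So $D_0$ is snc. The local description also shows that
the strata of the strict transform of the boundary are the strict transforms of
the toric strata. Hence the strata of $D_0$ correspond to the $W$-orbits of
non-zero cones, which gives the required dual complex.

It remains to fill in the nine points. Let $H$ be the fiber over $1$ of the
product map $\operatorname{Hilb}^3(G)\to G$, cf.~\cite[\S\S6--7]{Be83}. After
the \'etale base change $g\mapsto g^3$, translations identify this map with the
projection $H\times G\to G$, and similarly for $\operatorname{Sym}^3(G)$. So
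$H$ is smooth, and the Hilbert--Chow morphism restricts to a projective
resolution $H\to T/W$. Away from the nine points it coincides with
$Y^\circ\to P^\circ/W$. Its fibers over the nine points are punctual Hilbert
schemes of length three, which have dimension two.

Gluing $H$ and $Y^\circ$ we obtain a smooth variety $Y_0$ with a proper
birational morphism to $P/W$. The complement of $Y^\circ$ has codimension two
and does not meet the closure of $D_0$. Therefore $K_{Y_0}+D_0\sim0$.

Let $E$ be the reduced exceptional divisor of $Y_0\to P/W$. The divisor $-E$ is
relatively ample over $P^\circ/W$ by the construction of the blow up. The
variety $T/W$ is $\QQ$-factorial, and $H\to T/W$ has a single exceptional prime
divisor, because the fixed locus of $\tau$ in $T$ is isomorphic to $G$. So $-E$
is also relatively ample over $T/W$ by~\cite[Lemma 2.62]{KM98}. Hence $Y_0$ is
projective.

Finally, the projection $P/W\to S/W$ shows that $Y_0$ is birational to a
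two-dimensional algebraic torus over the function field of the rational surface
$S/W$. Two-dimensional tori are rational over any field~\cite{Vo67}, so $Y_0$
is rational.
\end{proof}

\begin{lemma}
\label{lemma:trefoil}
The complex $\cD(D_0)$ is homeomorphic to $S^3$ and contains a trefoil knot
consisting of four edges.
\end{lemma}

\begin{proof}
The map $(a,b)\mapsto a+ib$ identifies $L_\RR$ with
$\{z\in\CC^3\mid z_1+z_2+z_3=0\}$. The coefficients of the polynomial
$\prod(t-z_j)=t^3+pt+q$ identify the quotient of this space by $W$ with
$\CC^2$. So $\cD(D_0)$ is the quotient of $\CC^2\setminus\{0\}$ by the action
of $\RR_{>0}$ with weights $(2,3)$, which is homeomorphic to the unit sphere.

The plane $\{z_1=z_2\}$ maps bijectively onto the curve $\{4p^3+27q^2=0\}$,
which meets the unit sphere in a trefoil. This plane is the union of the four
cones generated by $(\pm w,0)$ and $(0,\pm w)$, where $w=(1,1,-2)$. All four
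are cones of the fan of $P$.
\end{proof}

\begin{theorem}
\label{theorem:knot}
For every $n\geq4$ there is a smooth projective rational variety $Y$ of
dimension $n$ with an snc divisor $D\in|-K_Y|$ such that $\cD(D)$ is a
triangulated $(n-1)$-sphere which does not underlie any complete simplicial
fan in $\RR^n$. In particular, $\cD(D)$ is not polytopal.
\end{theorem}

\begin{proof}
Let $n=4$, and let $\kappa\subset\cD(D_0)$ be the cycle from
Lemma~\ref{lemma:trefoil}. Blow up, in order of increasing dimension, the
strict transforms of all strata of $D_0$ of codimension at least two, except
for the four that correspond to the edges of $\kappa$. By Fact~2 we obtain a
smooth projective fourfold $Y$ with an snc anticanonical divisor $D$. Its dual
complex is a subdivision of $\cD(D_0)$ in which $\kappa$ is unchanged.

A cell of $\cD(D)$ is the join of a cell $\sigma_0$, which is empty, an old
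vertex, or an edge of $\kappa$, with the barycenters of a possibly empty chain
of subdivided cells containing $\sigma_0$. Such a cell is determined by its
vertices. So $\cD(D)$ is a simplicial complex.

Suppose that it underlies a complete simplicial fan in $\RR^4$. Intersecting
with the unit sphere, we realize $\kappa$ as a geodesic quadrilateral. If its
four vertices are linearly independent, then it bounds the union of two faces
of a spherical tetrahedron. Otherwise it is a simple closed polygon in a great
two-dimensional sphere. In both cases it is unknotted, so the fundamental group
of its complement is cyclic. This is false for the trefoil.

For $n>4$ take the product of this pair with $(\PP^1)^{n-4}$ and its toric
boundary. The new dual complex is an iterated suspension of the previous one,
and contains it as the link of a simplex. A link in a complete simplicial fan
underlies the quotient fan, so the assertion follows from the case $n=4$.

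The last claim holds because the cones over the faces of a simplicial polytope
with the origin in its interior form a complete simplicial fan.
\end{proof}

\section{Degenerations of K3 surfaces}
\label{section:Kulikov}

Call a vertex of a triangulated two-dimensional sphere \emph{special} if its
valency is $2k$ with $k$ odd and, in the cyclic order, every second one of its
neighbors has valency three. For instance, subdivide a triangle stellarly, and
then do the same to each of the three new triangles. We call this operation the
\emph{double subdivision}. It adds four vertices, and the first of them, the
\emph{center}, is special.

\begin{proposition}
\label{proposition:special}
The dual complex of a Kulikov degeneration has at most $72$ special vertices.
\end{proposition}

\begin{proof}
If the complex has $n$ vertices, then it has $3n-6$ edges, and Fact~8 gives the
familiar equality
$$
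\sum Q_i=12n-4(3n-6)=24.
$$
Call a vertex \emph{toric} if $Q_i=0$. By Fact~9 at most $24$ vertices are not
toric.

Suppose that a special vertex and all its neighbors of valency three are toric.
Each of these neighbors corresponds to $\PP^2$ with three lines. By Fact~8
every second boundary curve on the component of the special vertex then has
square $-3$. Let $u_0,u_1,\ldots,u_{2k}=u_0\in\ZZ^2$ be the primitive
generators of the rays of the fan of this component, numbered so that these
curves have odd indices. We have
$$
u_{2j}+u_{2j+2}=3u_{2j+1},\qquad 0\leq j<k.
$$
Hence $u_0=u_{2k}\equiv(-1)^ku_0=-u_0$ modulo $3$. So $u_0$ is divisible by
$3$, which is impossible for a primitive vector.

Thus every special vertex is either non-toric or adjacent to a non-toric vertex
of valency three. A vertex of valency three is not special. So each non-toric
vertex accounts for at most three special ones.
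\end{proof}

\begin{example}
Blow up all torus fixed points of $\PP^3$, and repeat this until it has been
done five times. After three rounds the dual complex of the toric boundary has
$108$ triangles, so after five it has at least $108$ special vertices. Hence it
does not come from a Kulikov degeneration. On the other hand, the icosahedron
does come from one~\cite{La08}. In view of Theorem~\ref{theorem:valency},
neither of the two classes of dual complexes contains the other.
\end{example}

The next proof uses the standard method of inserting patterns into planar maps,
cf.~\cite{RW88}.

\begin{theorem}
\label{theorem:Kulikov}
Let $t_n$ be the number of isomorphism classes of triangulated two-dimensional
spheres with $n$ vertices, and let $k_n$ be the number of those that are dual
complexes of Kulikov degenerations. There is $c<1$ such that
$k_n\leq c^nt_n$ for all large $n$.
\end{theorem}

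\begin{proof}
A triangulation with $n$ vertices has $2n-4$ triangles. Its automorphism group
acts freely on flags, so it has order less than $12n$. Tutte's enumeration of
rooted triangulations~\cite{Tu62} therefore gives
$\lim t_n^{1/n}=\gamma=256/27$.

Fix $0<\varepsilon<(16\gamma^4)^{-1}$ and put
$m=\lfloor\varepsilon n\rfloor$. Consider the pairs consisting of a
triangulation counted by $k_n$ and a set of $m$ of its triangles. For large $n$
the number of isomorphism classes of such pairs is at least
$$
\frac{k_n}{12n}\binom{2n-4}{m}\geq\frac{k_n\,\varepsilon^{-m}}{12n}.
$$

Apply the double subdivision to the chosen triangles. The result has $n+4m$
vertices. Each of its special vertices is one of the $m$ centers, or a vertex
of a chosen triangle, or a vertex that was already special. By
Proposition~\ref{proposition:special} there are at most $4m+72$ of them.

The original pair can be recovered from the new triangulation and the set of
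centers, by deleting each center together with its three neighbors of valency
three. So the number of pairs is at most $2^{4m+72}\,t_{n+4m}$. Comparing the
two bounds, we get
$$
\limsup k_n^{1/n}\leq\gamma\cdot(16\gamma^4\varepsilon)^{\varepsilon}<\gamma,
$$
and the theorem follows.
\end{proof}

\begin{remark}
Consider a K3 fibration of a smooth projective threefold over $\PP^1$ whose
fiber over infinity is an snc anticanonical divisor with a triple point and a
simplicial dual complex. This is the usual situation for compactified
Landau--Ginzburg models. Both Theorem~\ref{theorem:valency} and
Proposition~\ref{proposition:special} apply to such a fiber. In particular, a
Kulikov surface with icosahedral dual complex can be smoothed over a disc, but
is never an anticanonical fiber of a projective pencil.
\end{remark}

\begin{problem}
\label{problem:description}
Characterize the triangulated two-dimensional spheres that are dual complexes
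of three-dimensional log Calabi--Yau pairs. Is their proportion exponentially
small as well?
\end{problem}

A triangulated $3$-sphere with a knotted cycle of three edges is not
shellable~\cite{HZ00}. The knot in Theorem~\ref{theorem:knot} has one edge
more, so this criterion does not apply to it.

\begin{question}
Let a triangulated sphere be the dual complex of an snc anticanonical divisor
on a smooth projective variety. Must it be shellable?
\end{question}

\begin{thebibliography}{BCHM10}

\bibitem[Ay16]{Ay16}
A.\,Ayzenberg, \emph{Toric manifolds over 3-polytopes}, preprint, 2016.

\bibitem[Be83]{Be83}
A.\,Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de
Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem[BCHM10]{BCHM10}
C.\,Birkar, P.\,Cascini, C.\,Hacon, J.\,McKernan, \emph{Existence of minimal
models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

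\bibitem[BDPP13]{BDPP13}
S.\,Boucksom, J.-P.\,Demailly, M.\,P\u aun, T.\,Peternell, \emph{The
pseudo-effective cone of a compact K\"ahler manifold and varieties of negative
Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[Ca04]{Ca04}
F.\,Campana, \emph{Orbifolds, special varieties and classification theory},
Ann. Inst. Fourier 54 (2004).

\bibitem[De05]{De05}
C.\,Delaunay, \emph{On hyperbolicity of toric real threefolds}, Int. Math. Res.
Not. (2005).

\bibitem[dFKX17]{dFKX17}
T.\,de Fernex, J.\,Koll\'ar, C.\,Xu, \emph{The dual complex of singularities},
Adv. Stud. Pure Math. 74 (2017).

\bibitem[Fr15]{Fr15}
R.\,Friedman, \emph{On the geometry of anticanonical pairs}, arXiv:1502.02560.

\bibitem[FS86]{FS86}
R.\,Friedman, F.\,Scattone, \emph{Type III degenerations of K3 surfaces},
Invent. Math. 83 (1986).

\bibitem[Fu17]{Fu17}
O.\,Fujino, \emph{Notes on the weak positivity theorems}, Adv. Stud. Pure Math.
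75 (2017).

\bibitem[GHS03]{GHS03}
T.\,Graber, J.\,Harris, J.\,Starr, \emph{Families of rationally connected
varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[HZ00]{HZ00}
M.\,Hachimori, G.\,Ziegler, \emph{Decompositions of simplicial balls and
spheres with knots consisting of few edges}, Math. Z. 235 (2000).

\bibitem[KKP17]{KKP17}
L.\,Katzarkov, M.\,Kontsevich, T.\,Pantev, \emph{Bogomolov--Tian--Todorov
theorems for Landau--Ginzburg models}, J. Differential Geom. 105 (2017).

\bibitem[KMM87]{KMM87}
Y.\,Kawamata, K.\,Matsuda, K.\,Matsuki, \emph{Introduction to the minimal model
problem}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[Ko96]{Ko96}
J.\,Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Ko13]{Ko13}
J.\,Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge
Univ. Press, 2013.

\bibitem[KM98]{KM98}
J.\,Koll\'ar, S.\,Mori, \emph{Birational geometry of algebraic varieties},
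Cambridge Univ. Press, 1998.

\bibitem[KX16]{KX16}
J.\,Koll\'ar, C.\,Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent.
Math. 205 (2016).

\bibitem[Ku77]{Ku77}
V.\,Kulikov, \emph{Degenerations of K3 surfaces and Enriques surfaces}, Izv.
Akad. Nauk SSSR Ser. Mat. 41 (1977).

\bibitem[La08]{La08}
R.\,Laza, \emph{Triangulations of the sphere and degenerations of K3 surfaces},
preprint, 2008.

\bibitem[Li91]{Li91}
W.\,B.\,R.\,Lickorish, \emph{Unshellable triangulations of spheres}, European
J. Combin. 12 (1991).

\bibitem[MMS22]{MMS22}
M.\,Mauri, E.\,Mazzon, M.\,Stevenson, \emph{On the geometric P=W conjecture},
Selecta Math. 28 (2022).

\bibitem[PP81]{PP81}
U.\,Persson, H.\,Pinkham, \emph{Degeneration of surfaces with trivial canonical
bundle}, Ann. of Math. 113 (1981).

\bibitem[RW88]{RW88}
L.\,B.\,Richmond, N.\,Wormald, \emph{Random triangulations of the plane},
European J. Combin. 9 (1988).

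\bibitem[Su15]{Su15}
Y.\,Suyama, \emph{Simplicial 2-spheres obtained from non-singular complete
fans}, Dal'nevost. Mat. Zh. 15 (2015).

\bibitem[Tu62]{Tu62}
W.\,Tutte, \emph{A census of planar triangulations}, Canad. J. Math. 14 (1962).

\bibitem[Vi83]{Vi83}
E.\,Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension
for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983).

\bibitem[Vo67]{Vo67}
V.\,Voskresenskii, \emph{On two-dimensional algebraic tori. II}, Izv. Akad.
Nauk SSSR Ser. Mat. 31 (1967).

\bibitem[Zh05]{Zh05}
Q.\,Zhang, \emph{On projective varieties with nef anticanonical divisors},
Math. Ann. 332 (2005).

\end{thebibliography}

\end{document}
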